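# Optimal Budgets for Single-Sample Online Resource Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghuge, Singla and Wang showed that one sample per request distribution gives a $(1-\epsilon)$-approximation for online resource allocation with $m$ resources, provided the budgets are $\Omega(\epsilon^{-6}\log^4(nm/\epsilon))$. Faw, Singla and Wang reduced this to $\Omega(\epsilon^{-2}\log(m/\epsilon))$. We obtain the optimal requirement. With posted item prices, budgets $O(\epsilon^{-2}\log 2m)$ suffice, matching the lower bound for known distributions. Without the pricing requirement, the number of resources does not matter: budgets $O(\epsilon^{-2}\log 2\Delta)$ suffice. Here $\Delta\ge1$ can be any bound on the total consumption of one option, and $\Delta=1$ for XOS buyers. The results extend to fully adversarial arrival orders, and to samples from only a $p$-fraction of the distributions.

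## 1. Introduction

### 1.1 Model

There are $m$ resources, each with budget $B\ge1$. For unequal budgets $B_j$, put $B=\min_jB_j$ and multiply all consumption of resource $j$ by $B/B_j$.

A *request* is a finite menu of *options* $(v,a)$, with value $v\ge0$ and consumption $a\in[0,1]^m$. Every menu contains the null option $(0,0)$. Requests $Y_1,\dots,Y_n$ are drawn independently from unknown distributions $\mathcal D_1,\dots,\mathcal D_n$ and arrive one at a time with their labels. The algorithm irrevocably picks one option for each, within the budgets. Its total value is $\mathrm{ALG}$. The expected hindsight optimum is $\mathrm{OPT}<\infty$.

In the *$p$-preview model* [FSW], the algorithm first sees an independent labelled sample $X_i\sim\mathcal D_i$ for each $i$ in a random set $\Pi$. We allow $\Pi$ to be a uniform subset of size $pn$, or to contain each index independently with probability $p$. The case $p=1$ is the single-sample model of [GSW].

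The arrival order is *fixed* if it is chosen before any randomness. It is *almighty* if it may depend on all samples, all requests and all of the algorithm's coins.

A *posted-price* algorithm announces $\mu_i\in\mathbb R_+^m$ before seeing $Y_i$. The request then takes an option maximizing $v-\langle\mu_i,a\rangle$. Ties follow any fixed rule that never takes a non-null option of value zero. As in [GSW], the algorithm may also decline to sell before seeing the request. Such algorithms are truthful mechanisms.

### 1.2 Previous results

- Ghuge, Singla and Wang [GSW] obtain a $(1-\epsilon)$-approximation by posted prices when $p=1$ and $B=\Omega(\epsilon^{-6}\log^4(nm/\epsilon))$.
- The best previous general bound is $B=\Omega(p^{-1}\epsilon^{-2}\log(m/\epsilon))$, due to Faw, Singla and Wang [FSW]. Their pricing version assumes a rough estimate of $\mathrm{OPT}$, and needs only one pricing query per sample.
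- For one resource with unit consumptions, Azar, Kleinberg and Weinberg [AKW] obtain ratio $1-O(1/\sqrt B)$ from a single sample.
- In the random-order model, Kesselheim, Radke, Tönnis and Vöcking [KRTV] obtain $1-O(\sqrt{\log(2d)/B})$ when each option uses at most $d$ resources.

For lower bounds, there are instances with known distributions and $B=\epsilon^{-2}\log m$ on which no online algorithm beats $1-\Omega(\epsilon)$ [GSW, Appendix C]. For general $p$, the dependence $p^{-1}\epsilon^{-2}\log m$ is necessary [FSW, Section 6]. We use these lower bounds only to assert optimality.

### 1.3 New results

A request has *complementarity* $\Delta\ge1$ if each option $(v,a)$ comes with *penalties* $c\in\mathbb R_+^m$, with $c_j=0$ whenever $a_j=0$, such that:

- **(P1)** $\sum_j c_ja_j\le\Delta v$.
- **(P2)** For each $J\subseteq[m]$, the menu has an option $(v',a')$ with $a'\le a$, with $a'_j=0$ for $j\in J$, and with $v'\ge v-\sum_{j\in J}c_j$.

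Any request can use $c_j=v\mathbf 1[a_j>0]$, falling back on the null option. So any $\Delta\ge1$ that bounds every $\|a\|_1$ is valid, including $\Delta=d$ and $\Delta=m$. For an XOS (for example, monotone submodular) buyer in a combinatorial auction, let $c$ be the additive clause supporting the bundle. Then $\Delta=1$, whatever the bundle sizes.

**Theorem 1.** Suppose all requests have complementarity $\Delta$, where $\Delta$ is known. There is an online algorithm that, against an almighty order, achieves
$$\mathbb E[\mathrm{ALG}]\ge\Big(1-O\Big(\sqrt{\tfrac{\log 2\Delta}{pB}}\Big)\Big)\mathrm{OPT}.$$

**Theorem 2.** For arbitrary requests, there is a posted-price algorithm with
$$\mathbb E[\mathrm{ALG}]\ge\Big(1-O\Big(\sqrt{\tfrac{\log 2m}{pB}}\Big)\Big)\mathrm{OPT}$$
in each of the following settings, with no estimate of $\mathrm{OPT}$ supplied.

- **(a)** The order is fixed but unknown. Online, the algorithm observes only labels and purchased consumption vectors.
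- **(b)** The order is almighty. Each request is revealed after its purchase.

All hidden constants are absolute, and both rates match the lower bounds above. Theorem 2(a) with $p=1$ is the main theorem of [GSW] with the optimal budget. Theorem 1 removes both $m$ and $1/\epsilon$ from the logarithm in [FSW]. For example, one sample gives ratio $1-O(1/\sqrt B)$ for weighted $b$-matching and for XOS auctions with $B$ copies of each item, for any number of items. The earlier bounds give no guarantee there unless $B=\Omega(\log m)$.

### 1.4 Approach

Earlier analyses make it unlikely that any resource overflows, which costs $\log(m/\epsilon)$. We let demand overflow and bound the value lost. There are three steps.

1. We learn prices from part of the sample, using one queue per resource and value level. Simulating a random order on the sample and inserting real requests into it is the idea of [FSW]. Prices that integrate an exponential over value levels come from free-disposal allocation [FKMMP, DHKMY].
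2. A second part of the sample calibrates a filter that protects valuable requests from overflow. This is in the spirit of the rehearsal algorithm of [AKW].
3. We convert the resulting algorithm to posted prices by tracking its consumption with the exponential prices of [GSW]. The learning rate doubles in stages, and the surplus from each stage pays for the next.

## 2. Reduction to fixed requests

For a collection $R$ of requests, let $\mathrm{LP}(R,B)$ be the optimum when each request may take a convex combination of its options. Then $\mathrm{OPT}\le\mathbb E\,\mathrm{LP}(Y,B)$, and $\mathrm{LP}(R,\rho B)\ge\rho\,\mathrm{LP}(R,B)$ for $0\le\rho\le1$.

**Proposition 3.** Fix $n$ requests of complementarity $\Delta$, with fractional optimum $F$ at budget $B$. Let $0<q\le r\le1/2$ and $q\le1/4$. Independently colour each request $T$ (training) with probability $q$, $C$ (calibration) with probability $q$, or $A$ (arriving) with probability $r$, and otherwise leave it uncoloured. Put
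$$\Lambda=\lceil\ln4\Delta\rceil,\qquad b=qB,\qquad\epsilon=\sqrt{\Lambda/b}.$$
There is an algorithm that sees $T$ and $C$, serves $A$ online using at most $rB$ of each resource, and satisfies
$$\mathbb E\big[\min_{\text{orders of }A}\mathrm{ALG}\big]\ge(1-1000\epsilon)\,rF.$$

**Proof of Theorem 1.** First suppose indices enter $\Pi$ independently. Split $[n]$ into two halves by fair coins, and serve each half separately with budget $B/2$.

For a half $H$, let $A=H$, and put each index of $\Pi\setminus H$ into $T$ or $C$ by a fair coin. This gives $r=1/2$ and $q=p/4$. As in [AKW], consider the hybrid profile
$$Z_i=Y_i\ \ (i\in H),\qquad Z_i=X_i\ \ (i\notin H),$$
where unobserved $X_i$ are drawn only for the analysis. This profile has law $\prod_i\mathcal D_i$ and is independent of the colours. Apply Proposition 3 conditionally on $Z$, and add the two halves.

Now suppose $\Pi$ has fixed size $pn$. If $n\le B$, zero prices are optimal. Otherwise draw $N\sim\mathrm{Bin}(n,p/2)$ and keep a uniform $N$-subset of $\Pi$, serving nobody if $N>pn$. This simulates independent sampling at rate $p/2$, except on an event that is independent of the requests and has probability at most $e^{-pn/6}=O(1/\sqrt{pB})$. The additional loss is at most this probability times $\mathrm{OPT}$. ∎

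The last paragraph also applies to Theorem 2, so from now on sampling is independent.

## 3. Proof of Proposition 3

We may assume $\epsilon\le10^{-3}$. Note that $\epsilon b=\Lambda/\epsilon\ge1$. Set
$$\beta=(1-400\epsilon)b,\qquad\beta'=\beta+4\epsilon b,\qquad\alpha=q/r\le1.$$

### 3.1 Two tools

Let $\phi_\theta(z)=(e^{\theta z}-1)/\theta-z$ for $\theta>0$. This function is convex and nonnegative, so its tangent at $x>0$ gives
$$\phi_\theta(z)\ge(e^{\theta x}-1)(z-x)^+.\tag{1}$$

**Lemma 4.** Let $D_1,\dots,D_n$ be martingale differences with $|D_i|\le1$. Put $S=\sum D_i$ and $V=\sum D_i^2$. For $0<\theta\le1/2$ and $x>0$,
$$\Pr[S-\theta V\ge x]\le e^{-\theta x},\qquad\mathbb E(S-\theta V-x)^+\le\frac{\theta\,\mathbb EV}{e^{\theta x}-1}.$$

*Proof.* Put $\xi=S-\theta V$. Since $e^{z-z^2}\le1+z$ for $|z|\le1/2$, we have $\mathbb Ee^{\theta\xi}\le\mathbb E\prod_i(1+\theta D_i)=1$. Markov's inequality gives the first claim. Also $\mathbb E\phi_\theta(\xi)\le-\mathbb E\xi=\theta\,\mathbb EV$, and (1) gives the second. ∎

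Since $e^{\epsilon^2b}-1\ge3\Delta$, a special case is
$$\mathbb E(S-\epsilon V-\epsilon b)^+\le\frac{\epsilon}{3\Delta}\mathbb EV.\tag{2}$$

The *layers* of an option are the functions $f_j(y)=a_j\mathbf 1[c_j>ya_j]$ for $y>0$. Integrals over $y$ run over $(0,\infty)$ unless limits are shown. By (P1),
$$\int f_j\,dy=c_j,\qquad\sum_j\int f_j^2\,dy=\sum_jc_ja_j\le\Delta v.\tag{3}$$

Let $u_i(\lambda)$ be the maximum utility of request $i$ at prices $\lambda$. Apply (P2) with $J=\{j:c_j<\lambda_ja_j\}$. Every option of request $i$ then satisfies
$$u_i(\lambda)\ge v-\sum_j\min(c_j,\lambda_ja_j)=v-\sum_j\int_0^{\lambda_j}f_j\,dy.\tag{4}$$

### 3.2 Training

Give each request an independent uniform time $t_i\in[0,1]$, unrelated to its arrival. For each resource $j$ and level $y>0$, keep a queue $Q_j(y)$. It starts at zero and drains at rate $\beta$ while positive. Write $\phi=\phi_\epsilon$, and define
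$$\lambda_j(t)=\frac1\Delta\int\phi'(Q_j(y))\,dy,$$
using the queues just before time $t$.

The *proposal* of request $i$ is its best response $(v_i,a_i)$ to $\lambda(t_i)$, with fixed tie-breaking. Denote its penalties by $c_{ij}$ and its layers by $f_{ij}$. If $i\in T$, add $f_{ij}(y)$ to every $Q_j(y)$ at time $t_i$.

Each $Q_j$ is a step function of $y$ with bounded support. The price path depends only on the training requests and their times, so any proposal can be computed when its request is seen.

A proposal is independent of its own request's colour. So with $U=\sum_{i=1}^n\mathbb Ev_i$, the proposals in $T$, $C$ and $A$ have expected total values $qU$, $qU$ and $rU$.

Let $\Phi$ be the value at time $1$ of the potential $\frac1\Delta\sum_j\int\phi(Q_j(y))\,dy$.

**Lemma 5.** $(1+4\epsilon)qU\ge(1-403\epsilon)qF+\mathbb E\Phi$.

*Proof.* Since $\phi'(0)=0$, draining lowers the potential at rate $\beta\|\lambda(t)\|_1$. For $z\ge0$ and $f\in[0,1]$,
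$$\phi(z+f)-\phi(z)\le f\phi'(z+f)\le(1+2\epsilon)f\phi'(z)+2\epsilon f^2.$$
Now use (3), $f_{ij}\le a_{ij}$ and $\langle\lambda(t_i),a_i\rangle\le v_i$. A training request raises the potential by at most
$$(1+2\epsilon)\langle\lambda(t_i),a_i\rangle+2\epsilon v_i\le(1+4\epsilon)v_i-u_i(\lambda(t_i)).$$
Therefore
$$(1+4\epsilon)qU-\mathbb E\Phi\ge\mathbb E\sum_{i\in T}u_i(\lambda(t_i))+\beta\int_0^1\mathbb E\|\lambda(t)\|_1\,dt.\tag{5}$$

Let $\omega_i(t)=0$ if $i\in T$ and $t_i<t$, and let $\omega_i(t)=q/(1-qt)$ otherwise. For fixed $t$, these variables are independent, have mean $q$, and satisfy $|\omega_i-q|\le q$.

Let $\lambda^{-i}$ be the price path with request $i$ deleted. It is independent of the colour and time of $i$. It equals $\lambda$ at time $t_i$ and whenever $\omega_i(t)\ne0$. Hence
$$\mathbb E[\mathbf 1_{i\in T}\,u_i(\lambda(t_i))]=q\int_0^1\mathbb Eu_i(\lambda^{-i}(t))\,dt=\int_0^1\mathbb E[\omega_i(t)u_i(\lambda(t))]\,dt.\tag{6}$$

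Scale an optimal fractional solution by $\rho=1-402\epsilon$. Let $\bar v_i$ and $g_{ij}(y)$ be the resulting averages of the values and layers of the options of request $i$. Then $\sum_i\bar v_i=\rho F$ and $\sum_ig_{ij}(y)\le\rho B$. Jensen's inequality and (3) give $\sum_{i,j}\int g_{ij}^2\,dy\le\Delta F$.

Averaging (4) shows that, for every $\lambda\ge0$,
$$\sum_i\omega_iu_i(\lambda)+\beta\|\lambda\|_1\ge\sum_i\omega_i\bar v_i-\sum_j\int\Big(\sum_i\omega_ig_{ij}(y)-\beta\Big)^+dy.\tag{7}$$
The right side does not involve $\lambda$.

Fix $t,j,y$ and take $D_i=(\omega_i-q)g_{ij}(y)$. Then $V\le q^2\sum_ig_{ij}(y)^2\le b$, so
$$\sum_i\omega_ig_{ij}(y)-\beta\le S-2\epsilon b\le S-\epsilon V-\epsilon b.$$
By (2), the right side of (7) has expectation at least $\rho qF-\epsilon qF$. Combine this with (5) and (6). ∎

The potential pays for excess demand. Define $L_j^T(y)=\sum_{i\in T}f_{ij}(y)$, and define $L_j^C(y)$ likewise.

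**Lemma 6.** $\displaystyle\mathbb E\sum_j\int(L_j^C(y)-\beta')^+dy\le\epsilon qU+\tfrac12\mathbb E\Phi$.

*Proof.* The final queue $Q_j(y)$ is at least $L_j^T(y)-\beta$. So (1) gives
$$\sum_j\int(L_j^T(y)-\beta-\epsilon b)^+dy\le\Phi/3.$$

Fix $j,y$ and drop them from the notation. Condition on all times and reveal the colours in time order. Then $D_i=f_{ij}(y)(\mathbf 1_{i\in C}-\mathbf 1_{i\in T})$ are martingale differences, with $S=L^C-L^T$ and $V\le L^C+L^T$. Since
$$(1-\epsilon)\beta'\ge\beta+3\epsilon b\ge\epsilon b+(1+\epsilon)(\beta+\epsilon b),$$
we have
$$(1-\epsilon)(L^C-\beta')\le(S-\epsilon V-\epsilon b)+(1+\epsilon)(L^T-\beta-\epsilon b).$$
By (3), $\sum_j\int\mathbb EV\,dy\le2q\Delta U$. Take positive parts and apply (2). The quantity in the lemma is at most
$$\frac{2\epsilon qU+(1+\epsilon)\mathbb E\Phi}{3(1-\epsilon)}\le\epsilon qU+\tfrac12\mathbb E\Phi.\qquad∎$$

### 3.3 The filter

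Each resource $j$ runs its own filter. We fix $j$ and drop it from the notation.

The *items* are the proposals of requests outside $T$ that have *size* $a_i>0$. Order them by decreasing *density* $c_i/a_i$, breaking ties by $t_i$. The word "precedes" always refers to this order.

- An item is *cut* if the $C$-items preceding it have total size at least $\beta'$.
- An item has *class* $\ell\ge0$ if $4^{-\ell-1}<a_i\le4^{-\ell}$. Its *weight* is $\tilde a_i=4^\ell a_i\le1$.
- Its *rank* $N_i$ is the number of preceding $C$-items of its class.

Choose an integer $K$ with $2/\epsilon\le2^K\le4/\epsilon$. An uncut item of class $\ell$ has $N_i<4^{\ell+1}b\le\Lambda4^{K+\ell}$. Put it in *bin* $(\ell,0)$ if $N_i<\Lambda$. Otherwise put it in the bin $(\ell,k)$, with $1\le k\le K+\ell$, for which $\Lambda4^{k-1}\le N_i<\Lambda4^k$.

Whether an item is cut, and its bin, depend only on its proposal and the preceding $C$-items. Both can therefore be computed online.

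For bin $(\ell,k)$, let $M\le\Lambda4^k$ be the total weight of its $C$-items, and put
$$h=K+2\ell-k+1\ge1,\qquad x=\Lambda2^kh.$$

**Rule.** An arriving uncut item is *approved* if $\alpha$ times the weight already approved in its bin is less than $M+6x$. Otherwise it is *refused*. An arriving request is served using (P2), where $J$ is the set of resources that cut or refused its proposal.

**Feasibility.** The uncut $C$-items have total size at most $\beta'+1$. In each bin, $\alpha$ times the approved weight is at most $M+6x+1\le M+7x$. Substituting $g=K+\ell-k$,
$$\sum_{\ell,k}4^{-\ell}x\le\Lambda2^K\sum_{\ell,g\ge0}2^{-\ell-g}(g+\ell+1)=12\Lambda2^K\le48\epsilon b.$$
So $\alpha$ times the approved size is at most $\beta'+1+336\epsilon b\le b$. The resource's consumption is thus at most $b/\alpha=rB$.

**Lemma 7.** Let $\mathrm{Loss}_j$ be the maximum, over arrival orders, of the total penalty of the arriving items cut or refused by resource $j$. Then
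$$\alpha\,\mathbb E\,\mathrm{Loss}_j\le\mathbb E\int(L_j^C(y)-\beta')^+dy+\frac{129\epsilon}{\Delta}\,\mathbb E\sum_{i\in C}c_{ij}a_{ij}.$$

*Proof.* Condition on all times and on the set $T$. This fixes every proposal. The remaining colours are independent, and $\Pr[i\in C]=\alpha\Pr[i\in A]$. All bounds below hold for all arrival orders simultaneously.

*Cut items.* Whether an item is cut is independent of its own colour. So $\alpha$ times the expected penalty of the cut $A$-items equals the expected penalty of the cut $C$-items.

The items with $f_i(y)>0$ form a prefix of the density order. If this prefix contains a cut item, its uncut $C$-items have total size at least $\beta'$. Hence
$$\sum_{i\in C,\ i\text{ cut}}f_i(y)\le(L^C(y)-\beta')^+.$$
Integrating over $y$ gives the first term of the lemma.

*Refused items.* Fix a bin $(\ell,k)$ and reveal the colours in density order. Membership in the bin is determined before an item's colour is revealed. Therefore
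$$D_i=\tilde a_i\,\mathbf 1[i\text{ is in the bin}]\,(\alpha\mathbf 1_{i\in A}-\mathbf 1_{i\in C})$$
are martingale differences. Let $R$ be $\alpha$ times the total weight of the bin's $A$-items. Then $S=R-M$ and $V\le R+M$, so
$$S-\theta V\ge(1-\theta)(R-M)-2\theta M.\tag{8}$$

*Case $k\ge1$.* Let $y_0$ be the density of the bin's first item, or $0$ if the bin is empty. Let $\Gamma_\ell$ be the sum of $c_ia_i$ over all $C$-items of class $\ell$. At least $\Lambda4^{k-1}$ of these precede the bin's first item, and each of those has $c_ia_i\ge y_04^{-2\ell-2}$. Thus
$$y_0\le4^{2\ell+3-k}\,\Gamma_\ell/\Lambda.$$
By the approval rule, $\alpha$ times the refused penalty is at most $y_04^{-\ell}(R-M-6x)^+$.

Condition on the colours revealed before the bin's first item, which fixes $y_0$. Take $\theta=2^{-k}$. Then $\theta M\le x$, so (8) gives
$$(R-M-6x)^+\le2(S-\theta V-x)^+.$$
Conditionally, $\mathbb EV\le2\,\mathbb EM\le2\Lambda4^k$, and $\theta x=\Lambda h$. Lemma 4 therefore bounds the conditional expectation of $(R-M-6x)^+$ by $8\Lambda2^ke^{-\Lambda h}$.

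So $\alpha$ times the expected refused penalty is at most
$$512\cdot2^{2\ell-k}e^{-\Lambda h}\,\mathbb E\Gamma_\ell=256\cdot2^{-K}(2e^{-\Lambda})^h\,\mathbb E\Gamma_\ell\le128\epsilon\,(2\Delta)^{-h}\,\mathbb E\Gamma_\ell.$$
For fixed $\ell$, different $k$ have different $h\ge1$, and $\sum_{h\ge1}(2\Delta)^{-h}\le1/\Delta$. Summed over $k$ and $\ell$, these bins contribute at most $(128\epsilon/\Delta)\,\mathbb E\sum_{i\in C}c_ia_i$.

*Case $k=0$.* Fix an item $i$ of class $\ell$ and condition on $i\in A$. Use the same martingale with $i$ omitted from all sums. If $i$ is refused in bin $(\ell,0)$ under some order, then $R\ge M+6x$. Since $M\le\Lambda\le x$, inequality (8) with $\theta=1/2$ gives $S-V/2\ge2x$. By Lemma 4, this has probability at most
$$e^{-x}\le(4\Delta)^{-(K+2\ell+1)}\le\epsilon a_i/\Delta.$$
Multiply by $\alpha c_i\Pr[i\in A]$ and sum over $i$. These bins contribute at most $(\epsilon/\Delta)\,\mathbb E\sum_{i\in C}c_ia_i$. ∎

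### 3.4 Completing the proof

By (P2), every order gives $\mathrm{ALG}\ge\sum_{i\in A}v_i-\sum_j\mathrm{Loss}_j$. Lemmas 6 and 7, with (P1), give
$$\alpha\,\mathbb E[\min\mathrm{ALG}]\ge(1-130\epsilon)qU-\tfrac12\mathbb E\Phi.$$
By Lemma 5, the right side is at least
$$(1-134\epsilon)\big((1-403\epsilon)qF+\mathbb E\Phi\big)-\tfrac12\mathbb E\Phi\ge(1-537\epsilon)qF.$$
Dividing by $\alpha=q/r$ proves Proposition 3. ∎

## 4. Posted prices: proof of Theorem 2

Take $\Delta=m$ and $q=p/4$, with $\Lambda,b,\epsilon$ as in Proposition 3. Again assume $\epsilon\le10^{-3}$.

We run a separate market with budget $B/2$ for each half $H$. Let $T$, $C$ and the hybrid profile $Z$ be as in Section 2, and put $F=\mathrm{LP}(Z,B)$. It suffices to obtain expected value $(1/2-O(\epsilon))\,\mathbb EF$ from $H$. In this section, $\mathrm{ALG}$ is the value obtained from $H$, and $(v_i,a_i)$ is the option actually purchased by $Y_i$.

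### 4.1 Estimating the scale

The algorithm computes
$$W=\frac4q\,\mathrm{LP}(Z_T,qB)$$
from the training samples. It will suffice for $W$ to dominate the optimum after a few requests are removed.

Let $n_0=\lfloor1/(16q\sqrt\epsilon)\rfloor$. Call the $n_0$ requests of $Z$ with the highest maximum values *large* (all requests, if $n\le n_0$). Let $F^-$ be the fractional optimum of the others at budget $B$. Call $\{W<F^-\}$ the *bad* event.

We use the following fact. If $R'$ keeps each request of a fixed collection $R$ with probability $s$, then
$$\mathbb E\,\mathrm{LP}(R',sB)\le s\,\mathrm{LP}(R,B).\tag{9}$$
Indeed, the expected optimal solution on $R'$, divided by $s$, is feasible for $\mathrm{LP}(R,B)$.

**Lemma 8.** Conditionally on $Z$, we have $\mathbb EW\le4F$ and $\Pr[\text{bad}]=O(\epsilon)$.

*Proof.* The first claim is (9). For the second, we may assume $F^->0$. Let $\nu$ be the $n_0$-th highest maximum value. Both cases below use Chernoff bounds.

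Suppose $F^-\le n_0\nu$. Except with probability $e^{-qn_0/8}$, the set $T$ contains at least $qn_0/2$ large requests. Since $qn_0/2\le b$, this gives $\mathrm{LP}(Z_T,b)\ge qn_0\nu/2\ge qF^-/2$.

Otherwise, restrict an optimal solution for $F^-$ to $T$. Its value has mean $qF^-$ and is a sum of independent terms in $[0,F^-/n_0]$. So it is at least $qF^-/2$, except with probability $e^{-qn_0/8}$. All its loads are at most $2b$, except with probability $me^{-b/3}$. Halving the solution gives $\mathrm{LP}(Z_T,b)\ge qF^-/4$.

Finally, $qn_0\ge1/(32\sqrt\epsilon)$ and $b\ge\epsilon^{-2}\ln4m$. Both failure probabilities are therefore $O(\epsilon)$. ∎

### 4.2 Tracking target consumptions

Put $B^-=(1-16\epsilon)B$. Suppose that after each purchase we receive a *target* $z_i\in[0,1/q]^m$, and that $\sum_iz_{ij}\le B^-/2$ for every $j$.

If $W>0$, run stages $k=0,\dots,k^*$, where $k^*=\lceil\log_4(1/\epsilon)\rceil$. Set
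$$\eta_k=2^k\epsilon\le2\sqrt\epsilon,\qquad P_k=4^k\epsilon W.$$
Stage $k$ works as follows.

1. Start with $w_j=P_k/m$ for every resource $j$.
2. Offer the next request $i$ the prices $\mu_{ij}=q\eta_kw_j/(1+\eta_k)$.
3. After its purchase, multiply each $w_j$ by $(1+\eta_k)^{q(a_{ij}-z_{ij})}$.
4. End the stage if $\|w\|_1\ge8P_k$. Otherwise return to step 2.

Close the market if stage $k^*$ ends. If $W=0$, instead post zero prices and close after $n_0+1$ non-null purchases.

Let $G=\sum_i\langle\mu_i,a_i-z_i\rangle$, summed over the requests that find the market open.

**Lemma 9.** For every arrival order and all such targets, the market uses at most $B/2$ of each resource, it closes only on the bad event, and
$$G\ge-\epsilon W-\epsilon F-F\,\mathbf 1_{\rm bad}.$$

*Proof.* If $W=0$, then $G=0$, and consumption is at most $n_0+1\le B/2$. Outside the bad event $F^-=0$, so only large requests buy and the market stays open. Now assume $W>0$.

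*Feasibility.* Throughout stage $k$, including after its last update, $w_j\le16P_k$. Hence, over the requests of that stage,
$$q\sum_i(a_{ij}-z_{ij})\le\frac{\ln16m}{\ln(1+\eta_k)}\le\frac{4\Lambda}{\eta_k}.$$
Summed over the stages, consumption exceeds the targets by at most $8\Lambda/(q\epsilon)=8\epsilon B$. It is therefore at most $B/2$.

*A bound on $G$.* For $|\zeta|\le1$, convexity on $[-1,0]$ and on $[0,1]$ gives
$$(1+\eta)^\zeta-1\le\frac{\eta}{1+\eta}(\zeta+\eta\zeta^+).$$
So one update increases $\|w\|_1$ by at most
$$\langle\mu_i,a_i-z_i\rangle+\eta_k\langle\mu_i,a_i\rangle.\tag{10}$$

Let $\mathrm{Rev}_k$ be the total payment in stage $k$, and let $\bar k$ be the last stage started. Stage $k$ starts at $\|w\|_1=P_k$. If $k<\bar k$, it ends with $\|w\|_1\ge2P_{k+1}$. Summing (10) gives
$$G\ge-\epsilon W-\epsilon\,\mathrm{Rev}_0+\sum_{k=1}^{\bar k}(P_k-\eta_k\mathrm{Rev}_k).\tag{11}$$
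No request pays more than its value, so feasibility gives $\sum_k\mathrm{Rev}_k\le F$. Thus $G\ge-\epsilon W-F$ always holds.

*Outside the bad event.* In stage $k$, prices satisfy $\|\mu_i\|_1\le8q\eta_kP_k$. The large requests therefore pay at most $8qn_0\eta_kP_k\le P_k$ in that stage. The others pay at most $F^-\le W$ in total. Hence
$$\mathrm{Rev}_k\le W+P_k.$$
For $k\ge1$, this gives $\eta_k\mathrm{Rev}_k\le(2^{-k}+\eta_k)P_k\le P_k$. So (11) yields $G\ge-\epsilon W-\epsilon F$.

Finally, $W\le P_{k^*}$. By (10), stage $k^*$ raises $\|w\|_1$ by at most $2\,\mathrm{Rev}_{k^*}\le4P_{k^*}$. It never reaches $8P_{k^*}$, so the market stays open. ∎

Lemmas 8 and 9 together give
$$\mathbb EG\ge-O(\epsilon)\,\mathbb EF,\qquad\mathbb E[F\,\mathbf 1_{\rm closes}]\le O(\epsilon)\,\mathbb EF.\tag{12}$$

### 4.3 Choosing the targets

**Setting (b).** Simulate the algorithm of Proposition 3 on the real requests, with $A=H$, $r=1/2$ and $B^-$ in place of $B$. Feed it each request after that request's purchase. Let $(v_i^*,z_i)$ be the option it selects. These targets are admissible, and
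$$\mathbb E\sum_{i\in H}v_i^*\ge(1/2-O(\epsilon))\,\mathbb EF.\tag{13}$$

While the market is open, best response gives $v_i\ge v_i^*+\langle\mu_i,a_i-z_i\rangle$. Also $\sum_iv_i^*\le F$. So in every order,
$$\mathrm{ALG}\ge\sum_{i\in H}v_i^*+G-F\,\mathbf 1_{\rm closes}.$$
Now (12) and (13) prove (b).

**Setting (a).** Simulate the algorithm of Proposition 3 on the samples $X$, with $A=H\cap\Pi$, $r=p/2$ and budget parameter $B^-$. When a label $i\in H\cap\Pi$ arrives, feed $X_i$ to the simulation after the real purchase. Let $(v_i^*,z_i)$ be $1/p$ times the selected option. For $i\in H\setminus\Pi$, let it be $(0,0)$.

Then $z_{ij}\le1/p\le1/q$ and $\sum_iz_{ij}\le B^-/2$, so the targets are admissible. Inequality (13) holds again, since $X$ and $Z$ have the same law.

Condition on $H$. For $i\in H$, let $\mathcal F_i$ record the colours, times and samples outside $H$. Let it also record $(X_\ell,Y_\ell,\mathbf 1_{\ell\in\Pi},t_\ell)$ for each $\ell\in H$ that arrives before $i$. Let $o_i$ indicate that $i$ finds the market open.

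Both $o_i$ and $\mu_i$ are $\mathcal F_i$-measurable. Because the order is fixed, the data of $i$ and of later members of $H$ are independent of $\mathcal F_i$. Writing $u(\cdot,\mu)$ for maximum utility,
$$\mathbb E[o_i\,u(Y_i,\mu_i)]=\mathbb E\Big[o_i\,\frac{\mathbf 1_{i\in\Pi}}p\,u(X_i,\mu_i)\Big]\ge\mathbb E\big[o_i\,(v_i^*-\langle\mu_i,z_i\rangle)\big].$$
Add the payments, sum over $i$, and average over $H$:
$$\mathbb E[\mathrm{ALG}]\ge\mathbb E\sum_{i\in H}o_iv_i^*+\mathbb EG.\tag{14}$$

It remains to bound the target value that arrives after closing. The event that $i$ is the first request to find the market closed is $\mathcal F_i$-measurable. On this event, let $I$ consist of $i$ and the later members of $H$. The simulation is feasible, so
$$\sum_{\ell\in I}v_\ell^*\le\mathrm{LP}(X_{I\cap\Pi},pB)/p.$$
By (9), the conditional expectation of the right side is at most
$$\mathbb E[\mathrm{LP}(X_I,B)\mid\mathcal F_i]=\mathbb E[\mathrm{LP}(Y_I,B)\mid\mathcal F_i]\le\mathbb E[F\mid\mathcal F_i].$$
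Summing over these disjoint events gives
$$\mathbb E\sum_{i\in H}(1-o_i)v_i^*\le\mathbb E[F\,\mathbf 1_{\rm closes}].$$
Together with (12), (13) and (14), this proves (a). ∎

## 5. Remarks

**Random order.** Proposition 3 also gives ratio $1-O(\sqrt{\log(2\Delta)/B})$ in the random-order model with known $n$. This extends the bound of [KRTV] from $d$ to $\Delta$.

To see this, assign sorted independent uniform numbers in $(0,1]$ to the arrivals, so that the requests have independent uniform numbers. For each $k\ge0$, apply the proposition with
$$T=(0,2^{-k-2}],\qquad C=(2^{-k-2},2^{-k-1}],\qquad A=(2^{-k-1},2^{-k}].$$
The budgets sum to $B$. The relative losses sum to $O\big(\sum_k2^{-k}\sqrt{2^k\Lambda/B}\big)=O(\sqrt{\Lambda/B})$.

**An open question.** The algorithm of Theorem 1 is not a posted-price algorithm, because its filter examines values. We leave open whether posted prices learned from one sample can achieve a bound that depends on $\Delta$ rather than $m$.
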